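\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{Odd-dimensional Kummer varieties, Hilbert schemes of arbitrary surfaces, and generators of the complex cobordism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

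\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Oberdieck, Song and Voisin showed that the Hilbert schemes of a $K3$ surface, and likewise the generalized Kummer varieties, freely generate the ring of rational complex cobordism classes with vanishing odd Chern numbers. We remove the condition on Chern numbers. Together with the Albanese fibres of the Hilbert schemes of $E\times\BP^1$, where $E$ is an elliptic curve, either series freely generates the whole rational complex cobordism ring. We find exactly which primes occur in the denominators and which surfaces can replace the $K3$ surface. We also determine the subring generated by the Hilbert schemes of all surfaces. The proofs include a closed formula for the Milnor genus of the Hilbert schemes of any surface, which answers a question of the same authors.
\end{abstract}

\section{Introduction}
Let $\MU$ be the complex cobordism ring, graded by complex dimension, and let $\Omega=\MU\otimes\BQ$. By the work of Milnor and Novikov, a cobordism class is determined by its Chern numbers, and $\Omega$ is a polynomial ring with one generator in each positive dimension (see \cite{milnor}, \cite{stong}). The classes on which every Chern number involving an odd Chern class vanishes form a subring $\Omega_{\rm sp}$, which contains the classes of hyper-K\"ahler manifolds.

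Throughout, a surface is a smooth connected complex projective surface, and $\Sigma^{[n]}$ is the Hilbert scheme of $n$ points on the surface $\Sigma$. Oberdieck, Song and Voisin \cite[Theorem 0.1]{OSV} proved that $\Omega_{\rm sp}$ is freely generated by the $S^{[n]}$, where $S$ is a $K3$ surface, and also by the generalized Kummer varieties of Beauville \cite{beauville}. Hyper-K\"ahler bases have since been given for several rational bordism theories of symplectic and spin type \cite{BDKM}. Hyper-K\"ahler manifolds cannot reach the rest of $\Omega$, and we extend the theorem of \cite{OSV} to the whole ring by performing Beauville's construction in odd dimension as well.

Let $A$ be an abelian surface and $E$ an elliptic curve. Adding up the points of a subscheme, or their projections to $E$, gives smooth morphisms
\[ A^{[n]}\to A,\qquad (E\times\BP^1)^{[n]}\to E. \]
We denote their fibres over $0$ by $K_{2n-2}$ and $K_{2n-1}$. This defines a smooth projective variety $K_d$ in every dimension $d\geq1$. For example, $K_1=\BP^1$ and $K_2$ is a Kummer surface. For a partition $I=(d_1,\ldots,d_k)$ we set $K_I=K_{d_1}\times\cdots\times K_{d_k}$. Here is our main result.

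\begin{theo}\label{main}
Let $X$ be any compact complex, or stably complex, manifold of complex dimension $d$.

(a) There are unique rational numbers $\alpha_I$, indexed by the partitions of $d$, such that $[X]=\sum_I\alpha_I[K_I]$.

(b) The $\alpha_I$ lie in $\BZ[1/d!]$. Conversely, each prime $p\leq d$ divides the denominator of some $\alpha_I$ for some projective $X$ of dimension $d$.

(c) Let $r\geq0$. All Chern numbers of $X$ with more than $r$ odd Chern classes, counted with multiplicity, vanish if and only if $\alpha_I=0$ for all $I$ with more than $r$ odd parts.

(d) Statements (a)--(c) remain true if each $K_{2n}$ is replaced by $S^{[n]}$, for $S$ a $K3$ surface.
\end{theo}

The theorem of \cite{OSV} is the case $r=0$. The next result says which surfaces can play the role of $S$. Put
\begin{equation}\label{defr}
r_n=\frac{2n-1}{(n+1)(2n+1)}\left(5n+4-\frac32\cdot16^n\binom{2n}{n}^{-2}\right).
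\end{equation}
The sequence begins with $\frac12,\frac23,\frac{13}{20}$ and tends to $5-\frac{3\pi}{2}=0.2876\ldots$. We write $\MSO$ for the oriented cobordism ring.

\begin{theo}\label{surfaces}
For a surface $\Sigma$, the following are equivalent.

(i) The $\Sigma^{[n]}$ and the $K_{2n-1}$, $n\geq1$, freely generate $\Omega$.

(ii) The $\Sigma^{[n]}$, $n\geq 1$, freely generate $\MSO\otimes\BQ$.

(iii) $c_2(\Sigma)\neq r_n\,c_1(\Sigma)^2$ for all $n\geq1$.

\noindent If $c_2(\Sigma)>0$, it suffices to check (iii) for $n\leq46$. The numbers $r_1,\ldots,r_{46}$ are distinct, and each is the ratio $c_2/c_1^2$ of a surface of general type.
\end{theo}

For instance, the conditions hold for $\BP^2$ and whenever $c_2>\max(0,\frac23c_1^2)$ (see Lemma \ref{slopes}).

One can also ask how far Hilbert schemes go on their own. Let $\CH\subset\Omega$ be the $\BQ$-subalgebra generated by the Hilbert schemes of points of all surfaces.

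\begin{theo}\label{hilb}
(a) Let $\Sigma_1,\Sigma_2$ be surfaces whose vectors $(c_1^2,c_2)$ are linearly independent. Then the classes of $\Sigma_1^{[n]}$ and $\Sigma_2^{[n]}$, $n\geq1$, freely generate $\CH$.

(b) Let $d\geq1$ and $k\geq0$, with $d+k$ even. The class of $X\times(\BP^1)^k$ lies in $\CH$ for every compact complex manifold $X$ of dimension $d$ if and only if
\[ k\geq d-2\quad(d\text{ odd}),\qquad k\geq d-4\quad(d\text{ even}). \]

(c) Two complex genera $\varphi,\psi$ with values in a field of characteristic $0$ agree on all Hilbert schemes of points of surfaces if and only if $\psi=\varphi$ or $\psi(X)=(-1)^{\dim X}\varphi(X)$ for all $X$.
\end{theo}

As in \cite{OSV}, generators are detected by the Milnor genus $M(X)=\int_X\ch_d(T_X)$, where $d=\dim X$. Theorem \ref{hilb} also requires the Chern character numbers with two odd factors. The three theorems will be deduced from the following formulas.

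\begin{theo}\label{numbers}
Let $\Sigma$ be a surface and $n\geq1$.

(a) We have
\[ M(\Sigma^{[n]})=(-1)^n\frac{(2n+2)!}{24\,(2n-1)\,n!^4}\,\bigl(c_2(\Sigma)-r_n\,c_1(\Sigma)^2\bigr). \]

(b) We have
\[ M(K_{2n-1})=(-1)^{n-1}n^2\,\frac{(2n)!}{n!^4},\qquad M(K_{2n})=(-1)^n\frac{(2n+2)!}{n!^4}. \]

(c) For odd $i,j\geq1$ with $i+j=2n$, we have $\int_{\Sigma^{[n]}}\ch_i(T)\,\ch_j(T)=N_{ij}\,c_1(\Sigma)^2$, where
\[ N_{ij}=\frac{(-1)^{n-1}}{i!\,j!}\sum_{\substack{1\leq k\leq\min(i,j)\\ k\text{ odd}}}k\binom{i}{(i-k)/2}^2\binom{j}{(j-k)/2}^2. \]
\end{theo}

Part (a) answers \cite[Question 4.1]{OSV}. The coefficient of $c_2$ in (a) and the second formula in (b) are Theorems 3.1 and 3.2 of \cite{OSV}, and our computation recovers them. The sums in (c) appear in \cite{OSV} in a formula for generalized Kummer varieties. Wang and Zhou \cite[Theorem 1.4]{WZ} showed that the integrals in (c) are universal multiples of $c_1^2$, and they proposed a conjectural closed formula.

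The proofs in \cite{OSV} use an expression of tautological classes in Nakajima operators which is valid for $c_1=0$. We use instead the universality theorem of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, localization, and a recursion on partitions which is a form of Nekrasov's Dyson--Schwinger equation \cite{nekrasov}. The passage from Hilbert schemes to Albanese fibres follows Nieper-Wi{\ss}kirchen \cite{NW}.

Section \ref{secsmall} treats dimension at most $3$ by hand. Section \ref{secred} derives the first three theorems from Theorem \ref{numbers}, which is proved in Section \ref{secproof}. Section \ref{secrem} discusses integral generation and what remains open. In particular, we do not decide whether every sequence of irreducible hyper-K\"ahler manifolds, one in each even dimension, generates $\Omega_{\rm sp}$.

\section{Theorem \ref{main} in dimension at most three}\label{secsmall}
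This section is not used later, and serves as an independent check. In dimension $2$, the Chern numbers $(c_1^2,c_2)$ of $K_2$ and $K_1^2$ are $(0,24)$ and $(8,4)$, so these two classes form a basis. The first new variety is the threefold $K_3$.

\begin{prop}
The Chern numbers $(c_1^3,c_1c_2,c_3)$ of $K_3$, $K_2\times K_1$ and $K_1^3$ are the rows of the invertible matrix
\[ \begin{pmatrix}0&24&12\\0&48&48\\48&24&8\end{pmatrix}. \]
\end{prop}
\begin{proof}
Only the first row needs an argument. The Hilbert--Chow morphism makes $K_3$ a resolution of the quotient of $E\times\BP^1\times\BP^1$ by the involution $(e,x,y)\mapsto(-e,y,x)$. The fixed locus consists of four rational curves, over which the fibres of the resolution are projective lines. Hence $c_3=\frac12(0+8)+8=12$. The involution acts by $-1$ on $H^1(\CO)$ and the quotient has rational singularities, so $\chi(\CO_{K_3})=1$ and $c_1c_2=24$. Finally, the canonical bundle of $K_3$ is pulled back from ${\rm Sym}^2\BP^1=\BP^2$, so $c_1^3=0$.
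\end{proof}

We get $M(K_3)=\frac16(c_1^3-3c_1c_2+3c_3)=-6$, as in Theorem \ref{numbers}(b), and
\[ [\BP^2]=-\tfrac1{16}[K_2]+\tfrac98[K_1]^2,\qquad [\BP^3]=-\tfrac19[K_3]-\tfrac19[K_2][K_1]+\tfrac43[K_1]^3. \]
For $n=1,\ldots,5$, the coefficient of $c_1^2$ in Theorem \ref{numbers}(a) is $\frac12,-\frac5{12},\frac{91}{540},-\frac{67}{1680},\frac{5599}{907200}$. These are the values computed numerically in \cite[Section 4]{OSV}.

\section{Reduction to Theorem \ref{numbers}}\label{secred}
Let $x_k$, $k\geq1$, be a variable of degree $k$. The map
\[ [X]\longmapsto\int_X\exp\Bigl(\sum_{k\geq1}x_k\,\ch_k(T_X)\Bigr) \]
is a homomorphism of graded rings $\Omega\to\BQ[x_1,x_2,\ldots]$. It is injective because it records all Chern character numbers, and hence bijective by comparing dimensions. We identify the two rings. Then $[\BP^1]=2x_1$, and the Milnor genus of a class of degree $d$ is its coefficient of $x_d$. We call $x_k$ odd or even according to the parity of $k$. The even Chern characters generate the same algebra as the Pontryagin classes, so by Thom's theorem $\MSO\otimes\BQ$ is the quotient $\BQ[x_2,x_4,\ldots]$ of $\Omega$ by the odd variables.

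In either polynomial ring, a sequence of homogeneous elements, one in the degree of each variable, is a free system of generators if and only if all their Milnor genera are nonzero. This is Milnor's criterion. Besides Theorem \ref{numbers}, we need the following fact.

\begin{prop}\label{structure}
There are classes $a_n,b_n\in\Omega$ of degree $2n$ such that, for every surface $\Sigma$,
\begin{equation}\label{expformula}
\sum_{n\geq0}[\Sigma^{[n]}]q^n=\exp\sum_{n\geq1}\bigl(c_1(\Sigma)^2a_n+c_2(\Sigma)\,b_n\bigr)q^n.
\end{equation}
The classes $b_n$ and $[K_{2n}]$ involve no odd variable. Each monomial of $[K_{2n-1}]$ has exactly one odd factor, and each monomial of $a_n$ has zero or two.
\end{prop}

Formula \eqref{expformula} is due to \cite{EGL}, and the bounds on the odd variables in the universal series for Hilbert schemes are in \cite[Theorem 1.2]{WZ}. A proof of the proposition is included in Section \ref{secproof}.

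\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Theorem \ref{numbers}(b) and Milnor's criterion.

For (b), write $s_i=i!\,M$ in dimension $i$. Let $\nu_i=p$ if $i+1$ is a power of a prime $p$, and $\nu_i=1$ otherwise. By the Milnor--Novikov theorem \cite{stong}, $\MU$ is a polynomial ring over $\BZ$ on classes $g_i$ with $s_i(g_i)=\nu_i$. Thus $[K_i]$ is congruent to $(s_i(K_i)/\nu_i)\,g_i$ modulo decomposable elements of $\MU$. By Theorem \ref{numbers},
\[ s_{2n-1}(K_{2n-1})=\pm\frac n2\binom{2n}n^2,\qquad s_{2n}(K_{2n})=\pm(2n+1)(2n+2)\binom{2n}n^2. \]
The only prime larger than $i$ which can divide $s_i(K_i)$ is $i+1$. If $i+1$ is prime, it divides $s_i(K_i)$ exactly once and equals $\nu_i$. Hence $s_i(K_i)/\nu_i$ is a unit of $\BZ[1/d!]$ for $i\leq d$. By induction $g_1,\ldots,g_d$ are polynomials in the $[K_i]$ over this ring, which proves the first assertion.

For the second, take $X=\BP^p\times(\BP^1)^{d-p}$. The coefficient of $[K_p][K_1]^{d-p}$ is $(p+1)/s_p(K_p)$. Now $p$ divides $s_p(K_p)$: we have $s_2(K_2)=-48$, and an odd prime $p=2n-1$ divides $\binom{2n}n$.

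For (c), note that in $\BQ[c_1,c_2,\ldots]$ the odd Chern classes and the odd Chern characters generate the same ideal, namely the one generated by all elements of odd degree. The condition on $X$ says that the $(r+1)$-st power of this ideal integrates to zero. Equivalently, each monomial of $[X]$ has at most $r$ odd factors. By Proposition \ref{structure}, every monomial of $[K_I]$ has as many odd factors as $I$ has odd parts. The $[K_I]$ are linearly independent, so (c) follows.

For (d), Theorem \ref{numbers} gives $s_{2n}(S^{[n]})=s_{2n}(K_{2n})/(2n-1)$, and $[S^{[n]}]$ involves no odd variable by Proposition \ref{structure}. The same arguments therefore apply.
\end{proof}

\begin{lemm}\label{slopes}
For $n\geq2$, the sequence $r_n$ decreases strictly to $5-3\pi/2>0$. Moreover $r_8>r_1=\frac12>r_9$ and $r_{46}>\frac13>r_{47}$.
\end{lemm}
\begin{proof}
Let $w_n=16^n\binom{2n}n^{-2}$. Then $w_{n+1}/w_n=(2n+2)^2/(2n+1)^2$, and $w_n/n\to\pi$ by Wallis's formula. The identities
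\begin{align*}
(2n+2)^2(4n+1)&=(2n+1)^2(4n+5)-1,\\
(2n+2)^2(4n+7)&=(2n+3)^2(4n+3)+1
\end{align*}
show that $w_n/(4n+1)$ decreases and that $w_n(4n+3)/(2n+1)^2$ increases. This gives the classical bounds
\begin{equation}\label{wallis}
\pi\Bigl(n+\frac14\Bigr)<w_n<\pi\,\frac{(2n+1)^2}{4n+3}.
\end{equation}
The limit of $r_n$ follows from \eqref{defr}, which also gives
\[ r_n-r_{n+1}=\frac32\cdot\frac{(7n+10)w_n-(16n^2+40n+22)}{(n+1)(n+2)(2n+1)(2n+3)}. \]
This is positive for $n=2$ since $w_2=64/9$, and for $n\geq3$ since $w_n>3(n+\frac14)$. Finally $w_8=(65536/12870)^2<25.931$, while \eqref{wallis} gives $w_9>29$, $w_{46}<145.31$ and $w_{47}>148.44$. Hence
\[ r_8>\frac{76.55}{153}>\frac12>\frac{93.5}{190}>r_9,\qquad r_{46}>\frac{1459}{4371}>\frac13>\frac{1519.7}{4560}>r_{47}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The equivalences follow from Milnor's criterion and Theorem \ref{numbers}. Suppose that $c_2=r_nc_1^2>0$. Then $c_1^2>0$, so $\Sigma$ is rational or of general type. In both cases $c_1^2\leq3c_2$, in the second by the Bogomolov--Miyaoka--Yau inequality (see \cite{BHPV}). Thus $r_n\geq\frac13$, and $n\leq46$ by Lemma \ref{slopes}. The lemma also shows that the $r_n$ are distinct and that $1/r_n\in[\frac32,3]$ for $n\leq46$. By a theorem of Sommese \cite{sommese}, every rational number in $[\frac15,3]$ is the ratio $c_1^2/c_2$ of a surface of general type.
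\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
In this proof the indices $i,j,m$ are odd. Let $\CH_N$ be the algebra generated by the $a_n,b_n$ with $n\leq N$. By \eqref{expformula}, it is also generated by the $2N$ classes $[\Sigma_1^{[n]}],[\Sigma_2^{[n]}]$ with $n\leq N$, and $\CH$ is the union of the $\CH_N$.

A product of two or more classes of positive even degree contains neither the monomial $x_{2n}$ nor a monomial $x_ix_j$. Theorem \ref{numbers} thus gives the coefficients of these monomials in $a_n$ and $b_n$. In particular $M(b_n)\neq0$, so $\BQ[b_1,\ldots,b_N]=\BQ[x_2,x_4,\ldots,x_{2N}]$. Let $\delta_n$ be the part of $a_n$ which is quadratic in the odd variables. Then
\[ \CH_N=\BQ[x_2,x_4,\ldots,x_{2N},\delta_1,\ldots,\delta_N], \]
and
\begin{equation}\label{delta}
\delta_n=\frac12\sum_{i+j=2n}N_{ij}x_ix_j+\sum_{i+j<2n}f_{nij}\,x_ix_j,
\end{equation}
where the $f_{nij}$ are polynomials without constant term in the even variables. The $N_{ij}$ with $i+j=2n$ are all nonzero and of the same sign.

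Put $x_i^*=x_1^{i-2}x_i$, so that $x_1^*=1$. We have $x_1^2=2\delta_1\in\CH_1$, and we claim that $x_{2n-1}^*\in\CH_n$. For $n\geq2$, multiply \eqref{delta} by $x_1^{2n-4}$ and use
\[ x_1^{2n-4}x_ix_j=x_1^{2n-i-j}x_i^*x_j^*. \]
This expresses $N_{1,2n-1}x^*_{2n-1}$ as a polynomial in $\delta_n$, $x_1^2$, $x_2,x_4,\ldots,x_{2n}$ and the $x_i^*$ with $i<2n-1$. The claim follows by induction. Hence $x_1,\ldots,x_{2N}$ are algebraic over $\CH_N$, which therefore has transcendence degree $2N$. This proves (a).

For (b), consider a monomial of degree $d$ with $r$ odd factors, of total degree $e\leq d$. Its product with $x_1^k$ equals $x_1^{k-e+2r}$ times a monomial in the even variables and the $x_i^*$. The exponent $k-e+2r$ is even. It equals $k$ if $r=0$. Otherwise it is at least $k-d+2$ for $d$ odd, and at least $k-d+4$ for $d$ even. So the stated bounds are sufficient.

To see that they are necessary, define rational numbers $\xi_i$ by $\xi_1=1$, $\xi_3=-1$ and
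\[ 2N_{1,2n-1}\,\xi_{2n-1}=-\sum_{i+j=2n,\ i,j\geq3}N_{ij}\,\xi_i\xi_j\qquad(n\geq3). \]
The $N_{ij}$ in this equation have the same sign, so by induction $\xi_i<0$ for all $i\geq3$. Let $\theta:\Omega\to\BQ[t,t^{-1}]$ be the homomorphism sending the even variables to $0$ and $x_i$ to $\xi_it^{2-i}$. Then $\theta(\delta_1)=t^2/2$, $\theta(\delta_2)\in\BQ$ and $\theta(\delta_n)=0$ for $n\geq3$. Thus $\theta(\CH)\subset\BQ[t]$. For $d$ odd, $\theta(x_1^k\cdot x_d)$ is a nonzero multiple of $t^{k+2-d}$. For $d$ even, $\theta(x_1^k\cdot x_1x_{d-1})$ is a nonzero multiple of $t^{k+4-d}$. Since classes of projective manifolds span $\Omega$, the bounds are necessary.

For (c), one implication holds because Hilbert schemes have even dimension. Conversely, suppose that $\varphi$ and $\psi$ agree on $\CH$, hence on the even variables. If both kill all odd variables, they are equal. Otherwise let $m$ be the least odd index such that $\varphi(x_m)$ or $\psi(x_m)$ is nonzero. Evaluating on $\delta_m$ gives $\varphi(x_m)^2=\psi(x_m)^2$. After changing the sign of $\psi$ on all odd variables if necessary, we have $\varphi(x_m)=\psi(x_m)\neq0$. Let $j>m$. Modulo the $x_i$ with $i<m$, the class $\delta_{(m+j)/2}$ is the sum of $N_{mj}x_mx_j$ and a polynomial in the even variables and the $x_i$ with $i<j$. So $\varphi(x_j)=\psi(x_j)$ by induction on $j$.
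\end{proof}

\section{Proof of Theorem \ref{numbers}}\label{secproof}
All the classes we need are coefficients of a single series attached to the Hilbert schemes of $\BC^2$. We define this series, compute its first terms, and then return to compact surfaces.

\subsection{Identities for Bessel series}
For a Laurent series $f$ in $u^{-1}$, let $[f]_-$ be the sum of its terms with negative exponent of $u$, and let $\Res f$ be its coefficient of $u^{-1}$. Expressions involving $e^{uz}$ are first expanded in $z$. Put $D=q\,\partial/\partial q$ and
\[ \rho=(u^2-4q)^{1/2}=u-2qu^{-1}-\cdots,\qquad y=\frac{u+\rho}2,\qquad \eta=\frac{u-\rho}2=\frac qy. \]
We use the series
\[ B_k(z)=\sum_{m\geq0}\frac{q^mz^{2m+k}}{m!\,(m+k)!},\qquad B=B_0,\qquad C=\cosh(2\sqrt q\,z). \]

\begin{lemm}\label{bessel}
The following identities hold, where $k\geq0$ in (2) and (4), and $n\geq1$ in (5).
\begin{enumerate}
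\item[(1)] $z\,[\eta e^{uz}]_-=\sum_{k\geq1}kB_k\,\eta^k$.
\item[(2)] $\Res(e^{uz}\eta^k/\rho)=q^kB_k$.
\item[(3)] $\Res(e^{uz}u/\rho^2)=C$, \ $\Res(e^{uz}u/\rho^3)=zB$, \ $\Res(e^{uz}qu/\rho^5)=\frac z6DB$.
\item[(4)] $q^kB_k^2=\sum_{n\geq k}\binom{2n}{n-k}\frac{q^nz^{2n}}{n!^2}$ \ and \ $BB_k=\sum_{m\geq0}\binom{2m+k}m^2\frac{q^mz^{2m+k}}{(2m+k)!}$.
\item[(5)] $\sum_{k=1}^n(-1)^kk\binom{2n}{n-k}=-\frac n{2(2n-1)}\binom{2n}n$.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $e^{uz}=e^{yz}e^{\eta z}=B+\sum_{k\geq1}B_k(y^k+\eta^k)$. For $k\geq1$, the series $\eta^k$ has only negative powers of $u$ and $y^k+\eta^k$ is a polynomial in $u$, so $[y^k]_-=-\eta^k$. It follows that $[\eta e^{uz}]_-=\sum_{k\geq1}(B_{k-1}-qB_{k+1})\eta^k$. Since $z(B_{k-1}-qB_{k+1})=kB_k$, we get (1).

Since $du/\rho=dy/y$, the residue in (2) is the constant term in $y$ of $e^{uz}\eta^k$, which is $q^kB_k$. The first formula in (3) follows by expanding $u/(u^2-4q)$. For the other two, integrate by parts and apply (2) with $k=0$, using
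\[ u\rho^{-3}=-\partial_u\rho^{-1},\qquad u\rho^{-5}=-\tfrac13\partial_u\rho^{-3},\qquad q\rho^{-3}=\tfrac12D\rho^{-1}. \]
Both formulas in (4) are instances of Vandermonde's convolution. The sum in (5) is the coefficient of $t^n$ in $-t(1+t)^{-2}\cdot(1+t)^{2n}$, which is $-\binom{2n-2}{n-1}$.
\end{proof}

\subsection{The affine plane}
Let a two-dimensional torus act on $\BC^2$ with tangent weights $t_1,t_2$, and put
\[ \eps=t_1+t_2,\qquad h=t_1t_2,\qquad P(z)=(1-e^{t_1z})(1-e^{t_2z}). \]
Then $P(z)\in hz^2\,\BQ[\eps,h][[z]]$ and $P(z)=e^{\eps z}P(-z)$. The fixed points in $(\BC^2)^{[n]}$ correspond to the partitions $\lambda$ of $n$, viewed as sets of boxes $(i,j)$ with $i,j\geq0$. The content of a box is $it_1+jt_2$. Let $\lambda^+$ and $\lambda^-$ be the sets of contents of the boxes which can be added to $\lambda$ and removed from $\lambda$. We have $|\lambda^+|=|\lambda^-|+1$. Following Kerov \cite{kerov}, we encode $\lambda$ by
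\begin{align*}
Q_\lambda(z)&=1-P(z)\sum_{(i,j)\in\lambda}e^{(it_1+jt_2)z}=\sum_{c\in\lambda^+}e^{cz}-\sum_{c\in\lambda^-}e^{(c+\eps)z},\\
Y_\lambda(u)&=\prod_{c\in\lambda^+}(u-c)\Big/\prod_{c\in\lambda^-}(u-c-\eps).
\end{align*}
These can be expanded as
\begin{equation}\label{QY}
Q(z)=1+\sum_{k\geq2}p_k\frac{z^k}{k!},\qquad Y(u)=u\exp\Bigl(-\sum_{k\geq2}\frac{p_k}k\,u^{-k}\Bigr),
\end{equation}
with the same coefficients $p_k=p_k(\lambda)$. In particular $p_2(\lambda)=-2h|\lambda|$.

Let $T_\lambda(z)=\sum_k\ch_k(\lambda)z^k$ be the sum of $e^{wz}$ over the tangent weights $w$ at $\lambda$, and let $e_\lambda\neq0$ be the product of these weights. The standard formula for the tangent space (see \cite[Chapter 5]{nakajima} or \cite[Proposition 2.2]{EGL}) reads
\begin{equation}\label{tangent}
T_\lambda(z)=\frac{1-Q_\lambda(z)Q_\lambda(-z)}{P(-z)}.
\end{equation}

Let $R=\BQ[\eps,h][p_2,p_3,\ldots]$ be the polynomial ring in symbols $p_k$. Its elements define functions on partitions, and \eqref{QY} defines series $Q,Y$ with coefficients in $R$. For a function $f$ on partitions, set
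\[ Z=\sum_\lambda\frac{(-q)^{|\lambda|}}{e_\lambda}e^{\sum_{k\geq1}x_k\ch_k(\lambda)},\qquad
\langle f\rangle_x=\frac1Z\sum_\lambda\frac{(-q)^{|\lambda|}}{e_\lambda}e^{\sum_{k\geq1}x_k\ch_k(\lambda)}f(\lambda). \]
Let $\tau:R\to R[u]$ be the homomorphism of $\BQ[\eps,h]$-algebras given by $\tau Q(z)=Q(z)-P(z)e^{uz}$. Define $\gamma_k\in R[u]$ by
\begin{equation}\label{gamma}
\sum_{k\geq0}\gamma_kz^k=e^{-uz}Q(z)+e^{(u+\eps)z}Q(-z)-P(z).
\end{equation}
This series is even in $z$ modulo $\eps$, so $\eps$ divides $\gamma_k$ for $k$ odd. The next lemma is the form of Nekrasov's equation \cite{nekrasov} that we need.

\begin{lemm}\label{loop}
For $f\in R$, we have
\[ \bigl\langle f\,[Y(u+\eps)]_-\bigr\rangle_x=-q\,\Bigl\langle\Bigl[e^{\sum_{k\geq1}x_k\gamma_k}\,\frac{\tau f}{Y(u)}\Bigr]_-\Bigr\rangle_x. \]
\end{lemm}
\begin{proof}
Let $\mu$ be obtained from $\lambda$ by adding a box of content $c$. Then $Q_\mu(z)=Q_\lambda(z)-P(z)e^{cz}$, so $f(\mu)$ is the value of $\tau f$ at $\lambda$ and $u=c$. By \eqref{tangent},
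\[ T_\mu(z)-T_\lambda(z)=\bigl(e^{-cz}Q_\lambda(z)-1\bigr)+\bigl(e^{(c+\eps)z}Q_\mu(-z)+1\bigr), \]
which is the value of \eqref{gamma} at $\lambda$ and $u=c$. Neither bracket contains the weight $0$. The product of the weights of the first bracket, with their signed multiplicities, is $Y_\lambda'(c)$; the signs cancel since numerator and denominator have equally many factors. For the second bracket, this product is the residue of $Y_\mu(u+\eps)$ at $u=c$. Therefore
\begin{equation}\label{residues}
\frac1{e_\mu}\,\mathrm{res}_{u=c}\,Y_\mu(u+\eps)=\frac1{e_\lambda\,Y'_\lambda(c)}.
\end{equation}
By partial fractions, we have for any polynomial $g$
\[ [Y_\mu(u+\eps)]_-=\sum_{c\in\mu^-}\frac{\mathrm{res}_{u=c}\,Y_\mu(u+\eps)}{u-c},\qquad
\Bigl[\frac{g(u)}{Y_\lambda(u)}\Bigr]_-=\sum_{c\in\lambda^+}\frac{g(c)}{Y'_\lambda(c)(u-c)}. \]
The second formula applies to the coefficient of each monomial in the $x_k$. Both sides of the lemma thus become sums over the pairs $\lambda\subset\mu$ differing by one box, and they agree term by term by \eqref{residues}.
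\end{proof}

Let $\Lambda$ be the ring of power series over $\BQ[\eps,h]$ in the $x_k$ with $k$ even and the $\eps x_k$ with $k$ odd.

\begin{prop}\label{regular}
We have $\langle f\rangle_x\in\Lambda[[q]]$ for all $f\in R$. Moreover $F:=h\log Z$ lies in $\Lambda[[q]]$.
\end{prop}
\begin{proof}
For $k\geq2$, the coefficient of $u^{1-k}$ in $Y(u+\eps)$ is $-p_k/k$ plus an element of the ideal $(p_2,\ldots,p_{k-1})$. So the coefficients of $[Y(u+\eps)]_-$ generate the ideal $(p_2,p_3,\ldots)$. By Lemma \ref{loop}, for any $f\in R$ we can write
\[ \langle f\rangle_x=f_0+q\langle f_1\rangle_x, \]
where $f_0\in\BQ[\eps,h]$ and $f_1$ is a power series over $R$ in the $x_k$, $k$ even, and the $\eps x_k$, $k$ odd. By induction on $n$, the coefficient of $q^n$ in $\langle f\rangle_x$ lies in $\Lambda$ for all $f\in R$. Finally, $F$ vanishes at $q=0$ and $DF=-\frac12\langle p_2\rangle_x$.
\end{proof}

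We can therefore define $\kappa_d$, $a_n$ and $b_n$ by
\begin{equation}\label{defF}
F\equiv\sum_{n\geq1}(-q)^n\bigl(\kappa_{2n-2}+\eps\,\kappa_{2n-1}+\eps^2a_n+h\,b_n\bigr)\pmod{\eps^3,\eps h,h^2}.
\end{equation}
The series $Z$ is homogeneous of weight $0$ if $t_1,t_2,q,x_k$ are given the weights $1,1,2,-k$. Hence $\kappa_d$ is an element of $\Omega$ of degree $d$, and $a_n,b_n$ are elements of degree $2n$. Proposition \ref{regular} bounds the number of odd factors of a monomial by the exponent of $\eps$, and this number has the parity of the degree. We obtain the following.

\begin{coro}\label{oddfactors}
The monomials of $\kappa_{2n}$ and $b_n$ have no odd factor, those of $\kappa_{2n-1}$ have one, and those of $a_n$ have zero or two.
\end{coro}

\subsection{Expansion to second order}
We now set all $x_k$ equal to $0$ and drop the subscript $x$. The bracket is then a $\BQ[\eps,h,q]$-linear map $R[q]\to\BQ[\eps,h][[q]]$. In view of \eqref{tangent}, we need the mean and the covariance of $G(z)=Q(z)Q(-z)$.

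\begin{prop}\label{moments}
(1) Modulo $(\eps^3,\eps h,h^2)$, we have
\[ \langle G(z)\rangle\equiv B^2+\eps^2z^2\Bigl(\frac{B^2-C^2}4+\frac5{12}D(B^2)\Bigr)
+hz^2\Bigl(\sum_{k\geq1}(-1)^kkq^kB_k^2-\frac{D(B^2)}{12}\Bigr). \]

(2) Modulo $(\eps h,h^2)$, we have
\[ \langle G(z)G(w)\rangle-\langle G(z)\rangle\langle G(w)\rangle\equiv-4hzw\,B(z)B(w)\sum_{k\text{ odd}}kq^kB_k(z)B_k(w). \]
\end{prop}
\begin{proof}
\emph{Step 1: two divisibilities.} The series
\[ W(u)=Y(u+\eps)+\frac q{Y(u)}-u-\eps \]
has only negative powers of $u$, and Lemma \ref{loop} becomes
\begin{equation}\label{loop0}
\langle f\,W(u)\rangle=q\,\Bigl\langle\Bigl[\frac{f-\tau f}{Y(u)}\Bigr]_-\Bigr\rangle\qquad(f\in R[q]).
\end{equation}
The coefficient of $u^{1-k}$ in $W$ is $-p_k/k$ plus a polynomial in $\eps,q,p_2,\ldots,p_{k-1}$. So the equation $W=0$ has a unique solution $p_k=\bar p_k\in\BQ[\eps,q]$. The coefficients of $W$ generate the same ideal $\fI\subset R[q]$ as the $p_k-\bar p_k$.

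Since $\tau$ is the identity modulo $h$, the element $f-\tau f$ is divisible by $h$. If $f\in\fI^2$, its coefficients lie in $h\fI+(h^2)$. Applying \eqref{loop0} twice gives
\begin{equation}\label{divis}
\langle\fI\rangle\subset(h),\qquad\langle\fI^3\rangle\subset(h^2).
\end{equation}
Write $\bar Q,\bar Y$ for the values of $Q,Y$ at $p_k=\bar p_k$. Then $\langle G(z)\rangle\equiv\bar Q(z)\bar Q(-z)$ modulo $h$, and the left side of (2) is divisible by $h$. It remains to compute at $h=0$ modulo $\eps^3$, and at $\eps=0$ modulo $h^2$.

\emph{Step 2: $h=0$.} We have $\bar Y(u)+q/\bar Y(u-\eps)=u$. Let
\[ \ell(u)=\tfrac12\bigl(\log\bar Y(u)+\log\bar Y(u-\eps)\bigr). \]
Half the difference of these two logarithms is $\eps\ell'/2$ modulo $\eps^3$. Hence
\[ e^\ell+qe^{-\ell}\equiv u\,e^{-\eps\ell'/2}\pmod{\eps^3}. \]
Write $\ell=\log y+\eps\ell_1+\eps^2\ell_2+\cdots$ and recall that $(\log y)'=1/\rho$. The terms in $\eps$ and $\eps^2$ give
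\[ \rho\ell_1=-\frac u{2\rho},\qquad \rho\ell_2+\frac u2\ell_1^2=u\Bigl(\frac1{8\rho^2}-\frac{\ell_1'}2\Bigr). \]
Using $u^2=\rho^2+4q$, we find
\[ \ell_1=-\frac u{2\rho^2},\qquad\ell_2=-\frac u{4\rho^3}-\frac{5qu}{2\rho^5}. \]
By \eqref{QY}, $\Res(e^{uz}Y'/Y)=Q(z)$, so $\Res(e^{uz}\ell')=\frac12(1+e^{\eps z})\bar Q(z)$. Integration by parts and Lemma \ref{bessel}(2),(3) now give
\[ \frac{1+e^{\eps z}}2\,\bar Q(z)\equiv B+\frac{\eps z}2\,C+\eps^2z^2\Bigl(\frac B4+\frac5{12}DB\Bigr)\pmod{\eps^3}. \]
Multiply this by the same identity at $-z$ and divide by $\cosh^2(\eps z/2)\equiv1+\eps^2z^2/4$. This yields the terms of (1) which do not involve $h$.

\emph{Step 3: $\eps=0$.} Now $\bar Y=y$ and $\bar Q=B$. In this step, congruences between brackets are modulo $h^2$. Put $\tilde Q=Q-B$ and $\phi=\log(Y/y)$. Both have coefficients in $\fI$, and
\begin{equation}\label{transform}
\tilde Q(z)=-z\Res\bigl(e^{uz}\phi(u)\bigr).
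\end{equation}
Moreover $W=y(e^\phi-1)+\eta(e^{-\phi}-1)$ equals $\rho\phi+\frac u2\phi^2$ modulo $\fI^3$.

Apply \eqref{loop0} to $f=\tilde Q(z)$. Here $f-\tau f=P(z)e^{uz}$, and $P(z)\equiv hz^2$ modulo $h^2$. By \eqref{divis} and Lemma \ref{bessel}(1),
\begin{equation}\label{mixed}
\langle\tilde Q(z)\phi(u)\rangle\equiv\frac{hz^2}\rho\,[\eta e^{uz}]_-=hz\sum_{k\geq1}kB_k(z)\frac{\eta^k}\rho.
\end{equation}
By Lemma \ref{bessel}(2), the transformation \eqref{transform} sends $\eta^k/\rho$ to $-zq^kB_k(z)$. Applying it to the variable $u$ in \eqref{mixed}, we get
\begin{equation}\label{cov}
\langle\tilde Q(z)\tilde Q(w)\rangle\equiv-hzw\sum_{k\geq1}kq^kB_k(z)B_k(w).
\end{equation}
The transformation is injective on series in negative powers of $u$, so we can also undo it in the variable $z$ of \eqref{mixed}. Setting the two resulting variables equal gives
\[ \langle\phi(u)^2\rangle\equiv-\frac h{\rho^2}\sum_{k\geq1}k\Bigl(\frac q{y^2}\Bigr)^k=-\frac{hq}{\rho^4}. \]
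For $f=1$, equation \eqref{loop0} says that $\langle W\rangle=0$. Hence $\langle\phi\rangle\equiv hqu/(2\rho^5)$, and Lemma \ref{bessel}(3) gives
\begin{equation}\label{mean}
\langle\tilde Q(z)\rangle\equiv-\frac{hz^2}{12}DB.
\end{equation}

Finally,
\[ G(z)=B^2+B\bigl(\tilde Q(z)+\tilde Q(-z)\bigr)+\tilde Q(z)\tilde Q(-z), \]
and $B_k(-z)=(-1)^kB_k(z)$. Formulas \eqref{cov} and \eqref{mean} yield the term in $h$ of (1). By \eqref{divis}, the left side of (2) is congruent to
\[ B(z)B(w)\,\bigl\langle(\tilde Q(z)+\tilde Q(-z))(\tilde Q(w)+\tilde Q(-w))\bigr\rangle, \]
so (2) follows from \eqref{cov}.
\end{proof}

\begin{rema}
Up to normalization, the bracket is the Poissonized Jack--Plancherel measure on partitions. Formula \eqref{cov} is a form of the covariance in Kerov's central limit theorem. For this theorem and its deformation in $\eps$, see \cite{DF} and \cite{moll}.
\end{rema}

\begin{coro}\label{coefficients}
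Put $m_n=(2n)!/n!^4$. For $n\geq1$ (and $n\geq2$ in the first formula), we have
\begin{align*}
M(\kappa_{2n-2})&=(-1)^{n-1}m_n,&
M(a_n)&=(-1)^{n-1}\Bigl(\frac{5n+4}{12}\,m_n-\frac{16^n}{8\,(2n)!}\Bigr),\\
M(\kappa_{2n-1})&=(-1)^{n-1}\frac{m_n}2,&
M(b_n)&=(-1)^n\frac{(n+1)(2n+1)}{12(2n-1)}\,m_n.
\end{align*}
For odd $i,j$ with $i+j=2n$, we have $\partial^2a_n/\partial x_i\partial x_j=N_{ij}$.
\end{coro}
\begin{proof}
By \eqref{tangent}, $hT(z)=z^{-2}(1-G(z))\,\td(z)$, where
\[ \td(z)=\frac{hz^2}{P(-z)}=1+\frac\eps2z+\frac{\eps^2+h}{12}z^2+\cdots. \]
At $x=0$, the derivative $\partial F/\partial x_k$ is the coefficient of $z^k$ in $h\langle T(z)\rangle$. By Proposition \ref{moments}(1), modulo $(\eps^3,\eps h,h^2)$,
\begin{align*}
h\langle T(z)\rangle\equiv{}&\frac{1-B^2}{z^2}+\eps\,\frac{1-B^2}{2z}+\eps^2\,\frac{1-4B^2-5D(B^2)+3C^2}{12}\\
&+h\Bigl(\frac{1-B^2+D(B^2)}{12}-\sum_{k\geq1}(-1)^kkq^kB_k^2\Bigr).
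\end{align*}
For $n\geq1$, the coefficient of $q^nz^{2n}$ in $C^2$ is $16^n/(2\,(2n)!)$. By Lemma \ref{bessel}(4),(5), it is $m_n$ in $B^2$, and $-\frac n{2(2n-1)}m_n$ in the last sum. Comparing with \eqref{defF} and using
\[ \frac{n-1}{12}+\frac n{2(2n-1)}=\frac{(n+1)(2n+1)}{12(2n-1)} \]
gives the four Milnor genera.

Similarly, $\partial^2F/\partial x_i\partial x_j$ equals $h(\langle\ch_i\ch_j\rangle-\langle\ch_i\rangle\langle\ch_j\rangle)$ at $x=0$. The series $G$ is even. The odd part of $\td$ is divisible by $\eps$, with quotient $z/2$ modulo $(\eps,h)$. Taking the coefficient of $\eps^2h^0$ and using Proposition \ref{moments}(2), we get
\[ \sum_{n\geq1}\ \sum_{\substack{i+j=2n\\ i,j\text{ odd}}}(-q)^n\frac{\partial^2a_n}{\partial x_i\partial x_j}\,z^iw^j=-\sum_{k\text{ odd}}kq^k\,B(z)B_k(z)\,B(w)B_k(w). \]
The last assertion follows from Lemma \ref{bessel}(4).
\end{proof}

\subsection{Hilbert schemes of projective surfaces}
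For a line bundle $L$ on a surface $\Sigma$, let $L_n$ be the line bundle on $\Sigma^{[n]}$ induced by $L^{\boxtimes n}$ through the Hilbert--Chow morphism. Put
\[ Z_{\Sigma,L}=\sum_{n\geq0}(-q)^n\int_{\Sigma^{[n]}}\exp\Bigl(c_1(L_n)+\sum_{k\geq1}x_k\,\ch_k(T_{\Sigma^{[n]}})\Bigr). \]

\begin{prop}\label{global}
With $c_i=c_i(\Sigma)$, we have
\[ \log Z_{\Sigma,L}=\sum_{n\geq1}(-q)^n\Bigl(\frac{n^2}2(L^2)\,\kappa_{2n-2}+n\,(L\cdot c_1)\,\kappa_{2n-1}+c_1^2\,a_n+c_2\,b_n\Bigr). \]
\end{prop}
\begin{proof}
By \cite[Theorem 4.2]{EGL}, in the form given in \cite[Proposition 3]{NW}, the left side is a linear combination of $L^2$, $L\cdot c_1$, $c_1^2$ and $c_2$ whose coefficients do not depend on $(\Sigma,L)$. The vectors of these four numbers for line bundles on $\BP^2$ and $\BP^1\times\BP^1$ span $\BQ^4$. We may thus assume that $\Sigma$ is toric and $L$ is equivariant.

At a fixed point $v\in\Sigma$, let $\eps_v$ and $h_v$ be the sum and product of the tangent weights, and let $l_v$ be the weight of $L$. The fixed points of the Hilbert schemes are the tuples of partitions $(\lambda_v)$, and $L_n$ has weight $\sum_v|\lambda_v|\,l_v$ there. By localization, the equivariant version of $Z_{\Sigma,L}$ is a product of copies of $Z$, and its logarithm is
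\[ \sum_v\frac{F(\eps_v,h_v;qe^{l_v})}{h_v}. \]
By Proposition \ref{regular} and localization on $\Sigma$, this is the equivariant integral $\int_\Sigma F(c_1,c_2;qe^{c_1(L)})$. Now set the equivariant parameters to $0$ and use \eqref{defF}.
\end{proof}

For trivial $L$ this is \eqref{expformula}. As observed in Section \ref{secred}, the nonlinear terms of the exponential contain neither $x_{2n}$ nor $x_ix_j$ with $i,j$ odd. Hence $M(\Sigma^{[n]})=c_1^2M(a_n)+c_2M(b_n)$, and Corollaries \ref{oddfactors} and \ref{coefficients} give parts (a) and (c) of Theorem \ref{numbers}.

\subsection{Kummer varieties of both parities}
The following argument is that of \cite[Proposition 5]{NW} in the case of abelian surfaces.

\begin{lemm}\label{kummer}
We have $[K_{2n-2}]=n^4\kappa_{2n-2}$ and $[K_{2n-1}]=2n^2\kappa_{2n-1}$.
\end{lemm}
\begin{proof}
Let $(\Sigma,\Alb)$ be $(A,A)$ or $(E\times\BP^1,E)$, let $g=\dim\Alb$, and let $K=K_{2n-g}$. The group $\Alb$ acts on $\Sigma^{[n]}$ by translations, and the sum map $\sigma$ satisfies $\sigma(a+\xi)=na+\sigma(\xi)$. So $\sigma$ is smooth, and the action map $\varpi:\Alb\times K\to\Sigma^{[n]}$ is a base change of multiplication by $n$. In particular $\varpi$ is \'etale of degree $n^{2g}$, and $\varpi^*\ch_k(T_{\Sigma^{[n]}})$ is the pull-back of $\ch_k(T_K)$ for $k\geq1$.

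Let $L$ be the pull-back to $\Sigma$ of an ample line bundle $L_0$ on $\Alb$. The class $\varpi^*c_1(L_n)$ restricts to $nc_1(L_0)$ on $\Alb\times\{\xi\}$. Integrating over $\Alb\times K$ therefore gives
\[ n^{2g}\int_{\Sigma^{[n]}}\frac{c_1(L_n)^g}{g!}\exp\Bigl(\sum_{k\geq1}x_k\,\ch_k(T_{\Sigma^{[n]}})\Bigr)=n^g\,\frac{(L_0^g)}{g!}\,[K]. \]
The integral on the left is the part of degree $g$ in $L$ of the coefficient of $(-q)^n$ in $Z_{\Sigma,L}$. We compute it by Proposition \ref{global}, noting that $c_1^2=c_2=0$ in both cases. For $\Sigma=A$ we have $L\cdot c_1=0$, and the integral is $\frac{n^2}2(L_0^2)\,\kappa_{2n-2}$. For $\Sigma=E\times\BP^1$ we have $L^2=0$ and $L\cdot c_1=2\deg L_0$, and the integral is $2n\deg(L_0)\,\kappa_{2n-1}$.
\end{proof}

Lemma \ref{kummer} and Corollary \ref{coefficients} give Theorem \ref{numbers}(b). Together with Corollary \ref{oddfactors}, the lemma also completes the proof of Proposition \ref{structure}.

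\section{Further remarks and open questions}\label{secrem}
By Theorem \ref{main}(b), the denominators cannot be removed for our generators. One may hope to do better, at least in oriented cobordism, by using all surfaces at once. Theorem \ref{numbers}(a) settles this.

\begin{prop}\label{integral}
Let $d_n$ be the greatest common divisor of the integers $s_{2n}(\Sigma^{[n]})=(2n)!\,M(\Sigma^{[n]})$, as $\Sigma$ runs through all surfaces. The odd part of $d_n$ is
\[ \gcd\Bigl(2n+1,\ 16^n-\binom{2n}n^2\Bigr). \]
The Hilbert schemes of points of surfaces generate the $\BZ[\frac12]$-algebra $\MSO[\frac12]$ in real dimension less than $40$, but not in dimension $40$. There is no prime $p$ for which they generate the $\BZ_{(p)}$-algebra $(\MSO/\mathrm{torsion})\otimes\BZ_{(p)}$.
\end{prop}
\begin{proof}
Put $\beta=\binom{2n}n$ and $\chi=(c_1^2+c_2)/12$. Theorem \ref{numbers}(a) can be rewritten as
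\[ (-1)^ns_{2n}(\Sigma^{[n]})=\frac{(2n+1)\beta^2}{2n-1}\Bigl((n+1)\chi-\frac{4n-1}8\,c_1^2\Bigr)+\frac{16^n-\beta^2}8\,c_1^2. \]
The pairs $(\chi,c_1^2)$ of $\BP^2$ and $\BP^1\times\BP^1$ generate $\BZ^2$, so $d_n$ is the greatest common divisor of the coefficients of $\chi$ and $c_1^2$. Both $n+1$ and $2n-1$ divide $\beta$. Let $p$ be an odd prime. If $p$ divides $\beta$, then it divides neither the coefficient of $c_1^2$ nor $16^n-\beta^2$. Otherwise $\beta$, $n+1$ and $2n-1$ are units of $\BZ_{(p)}$, and the two coefficients generate the ideal $(2n+1,16^n-\beta^2)$ of this ring. This proves the first assertion.

The torsion of $\MSO$ is $2$-primary, and $\MSO/\mathrm{torsion}$ is a polynomial ring on classes of real dimension $4n$ with $s_{2n}=\nu_{2n}$ (see \cite{stong}). So we have to compare $d_n$ with its divisor $\nu_{2n}$. If $2n+1$ is prime, the odd part of $d_n$ is $\nu_{2n}$ by the first assertion. The remaining cases with $n\leq9$ are $n=4$ and $n=7$, where $\beta=70$ and $\beta=3432$. The odd parts are then $3=\nu_8$ and $1=\nu_{14}$. For $n=10$ we have $\beta=184756\equiv1$ modulo $3$, so $3$ divides $d_{10}$, whereas $\nu_{20}=1$.

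For the last assertion with $p=2$, note that $d_3=\gcd(2240,308)=28$ and $\nu_6=7$. For $p$ odd, take $n=\frac{p-1}2+p^2+p^3+\cdots+p^p$. Then $2n+1$ is larger than $p$ and divisible by $p$ exactly once, so $\nu_{2n}=1$. Lucas's theorem gives $\beta\equiv\binom{p-1}{(p-1)/2}2^{p-1}\equiv\pm1$ modulo $p$. Also $16^n\equiv1$, because $p-1$ divides $2n$. Hence $p$ divides $d_n$.
\end{proof}

The ring $\Omega_{\rm sp}$ has simple equations in terms of Chern numbers. By Theorem \ref{hilb}(a), the components of $\CH$ of degrees $2,4,6$ have dimensions $2,5,10$, while those of $\Omega$ have dimensions $2,5,11$. Since $N_{15}=\frac56$ and $N_{33}=\frac73$, the class of a sixfold $X$ lies in $\CH$ if and only if
\[ 14\int_X\ch_1\ch_5=5\int_X\ch_3^2. \]

\begin{question}
Is there a uniform description, in all dimensions, of the linear relations among Chern numbers that define $\CH$?
\end{question}

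Finally, Theorem \ref{surfaces} shows that the Milnor genus of a Hilbert scheme can vanish even when the Chern numbers of the surface do not. For hyper-K\"ahler manifolds, the following weak form of a question from \cite{OSV} is not answered by our method, which needs an underlying surface.

\begin{question}
Is $M(X)\neq0$ for every irreducible hyper-K\"ahler manifold $X$?
\end{question}

A positive answer would allow any such manifold of dimension $2n$ to replace $K_{2n}$ in parts (a) and (c) of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven. \emph{Compact complex surfaces}, second edition, Springer (2004).
\bibitem{beauville} A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983), 755--782.
\bibitem{BDKM} J. Buchanan, A. Debray, C. Krulewski, S. McKean. Hyperk\"ahler bases for six rational bordism theories, arXiv:2601.18701.
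\bibitem{DF} M. Do{\l}\c{e}ga, V. F\'eray. Gaussian fluctuations of Young diagrams and structure constants of Jack characters, Duke Math. J. 165 (2016), 1193--1282.
\bibitem{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn. On the cobordism class of the Hilbert scheme of a surface, J. Algebraic Geom. 10 (2001), 81--100.
\bibitem{kerov} S. Kerov. Anisotropic Young diagrams and Jack symmetric functions, Funct. Anal. Appl. 34 (2000), 41--51.
\bibitem{milnor} J. Milnor. On the cobordism ring $\Omega^*$ and a complex analogue, Amer. J. Math. 82 (1960), 505--521.
\bibitem{moll} A. Moll. Gaussian asymptotics of Jack measures on partitions from weighted enumeration of ribbon paths, arXiv:2010.13258.
\bibitem{nakajima} H. Nakajima. \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc. (1999).
\bibitem{nekrasov} N. Nekrasov. BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations and $qq$-characters, J. High Energy Phys. (2016), no. 3, 181.
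\bibitem{NW} M. Nieper-Wi{\ss}kirchen. On the Chern numbers of generalised Kummer varieties, Math. Res. Lett. 9 (2002), 597--606. Numbering as in arXiv:math/0204197.
\bibitem{OSV} G. Oberdieck, J. Song, C. Voisin. Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds, Pure Appl. Math. Q. 18 (2022), 1723--1748. Numbering as in arXiv:2110.02211.
\bibitem{sommese} A. Sommese. On the density of ratios of Chern numbers of algebraic surfaces, Math. Ann. 268 (1984), 207--221.
\bibitem{stong} R. Stong. \emph{Notes on cobordism theory}, Princeton University Press (1968).
\bibitem{WZ} Z.-L. Wang, J. Zhou. Hilbert schemes, Chern characters of tangent bundles, and quasimodular forms, arXiv:2612.16413.
\end{thebibliography}
\end{document}
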